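# The Dyer–Lashof–Cohen operations in Hochschild cohomology, computed on a circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tourtchine expressed Cohen's operations $\xi_1$ and $\zeta_1$ on Hochschild cohomology in terms of iterated braces. We give a short proof of his formulas, for all primes and all algebras over the operad $\mathcal S_2$, directly from the definition of the operations. The identification with Cohen's operation comes down to the equation $u\smile_1u=\pm u$ for the fundamental cochain of the circle. Neither Cohen's relations nor his homology computations are used.

## 1. The theorem and what is new

Let $\mathcal S_2$ be the chain model of the little squares operad that acts on Hochschild cochains by the cup product $ab$ and the braces. In an $\mathcal S_2$-algebra put
$$x^{[1]}=x,\qquad x^{[n+1]}=x^{[n]}\{x\}.$$

**Theorem** (Tourtchine [T, Theorem 3.1]). *Let $p$ be a prime and $A$ an $\mathcal S_2$-algebra over a commutative ring of characteristic $p$, for example a Hochschild cochain complex. Let $x\in A$ be a cycle, of odd degree if $p$ is odd. Then Cohen's operations are represented by*
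$$\xi_1(x)=x^{[p]},\qquad\qquad \zeta_1(x)=\sum_{i=1}^{p-1}\frac{(-1)^i}{i}\,x^{[i]}x^{[p-i]}\quad(p\text{ odd}).$$

### Previous proofs

The case $p=2$ is due to Westerland [W]. Tourtchine gives two proofs for all $p$ [T, §3 and §§4–5]. Each first shows that $x^{[p]}=\lambda\,\xi_1(x)$ for an unknown scalar $\lambda\neq0$, using the known twisted homology of configuration spaces.

Both proofs then need a separate argument for $\lambda=1$ [T, §6]. That argument:

1. quotes Cohen's relation $[y,\xi_1x]=[\dots[[y,x],x],\dots,x]$, which has $p+1$ inputs;
2. lifts it from homology to chains, using the description of the top-degree part of $\mathcal S_2$ as the brace operad;
3. specializes from brace algebras to associative algebras;
4. compares the result with Jacobson's identity.

Briggs and Rubio y Degrassi [BR, Appendix] give a detailed proof that $x^{[p]}$ defines a homology operation. Seidel [S] and Chen [Ch] refer to [T] for the formula. I know of no other proof of the theorem.

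### What is new

We apply $x\mapsto x^{[p]}$ to the cochains of the circle, a complex of total dimension two. This one evaluation shows both that the operation is nonzero and that it has the right normalization. It replaces all four steps above by the normalization $P^0=\mathrm{id}$ of the Steenrod operations.

The proof uses only the product and the first brace. From the homology of configuration spaces it needs only one upper bound, which is already implicit in Cohen's definition and which we prove in a few lines.

The ingredients are classical. The identity in Step 1 below is Tourtchine's, and we include its proof. The cells in Step 3 are those of Fox and Neuwirth [FN]. Fixing a universal constant on classes of degree one is an old device in the theory of Steenrod operations and Massey products [SE, Chapter VII], [Kr]. Tourtchine notes, as an application of his theorem, that $x^{[p]}$ is a Steenrod power on the cochains of a space [T, §8]; see also [S, §1]. Our observation is that the simplest case of this application can be checked by inspection, and that it implies the theorem.

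Section 2 recalls the definitions and Section 3 is the proof. Section 4 recovers the corollary that brace algebras are restricted Lie algebras.

## 2. Definitions

We grade homologically, so an $n$-cochain has degree $-n$, and we use the Koszul sign rule.

### The operads

Let $\mathcal S$ be the surjection operad over $\mathbb Z$. We use the following standard facts about it [MS], [BF].

* $\mathcal S(n)$ is a free resolution of $\mathbb Z$ over the symmetric group $\Sigma_n$.
* $\mathcal S_2$ is a suboperad of $\mathcal S$, also consisting of free $\Sigma_n$-modules. It is quasi-isomorphic to the chain operad of the little squares operad $\mathcal C_2$.
* $\mathcal S$ acts naturally on the normalized cochains of simplicial sets. Up to sign, the surjections $(1,2)$ and $(1,2,1)$, which lie in $\mathcal S_2(2)$, act as the cup product and Steenrod's product $\smile_1$.

Write $ab$ for the action of $(1,2)$. Let $E=\pm(1,2,1)$, with the sign for which $\partial E=(1,2)-(2,1)$. Two of the defining relations of $\mathcal S_2$-algebras are homotopy commutativity and the Hirsch formula:
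$$\partial\big(E(a,b)\big)+E(\partial a,b)+(-1)^{|a|}E(a,\partial b)=ab-(-1)^{|a||b|}ba,$$
$$E(ab,c)=(-1)^{|b||c|}E(a,c)\,b+(-1)^{|a|}a\,E(b,c).$$

The first brace, with the sign used in [T], is $a\{b\}=(-1)^{|a|}E(a,b)$. If $x$ is an odd cycle, the operator $Ra=a\{x\}$ preserves parity, and the two relations give
$$R(ab)=(Ra)b+a(Rb),\qquad\qquad \partial Ra=R\,\partial a-ax-xa\quad(a\text{ odd}).\tag{1}$$

### Universal operations

Let $t$ be a formal cycle of odd degree, so that $(\mathbb Zt)^{\otimes p}$ is the sign representation of $\Sigma_p$. Put
$$K=\mathcal S_2(p)\otimes_{\Sigma_p}(\mathbb Zt)^{\otimes p},\qquad K_\infty=\mathcal S(p)\otimes_{\Sigma_p}(\mathbb Zt)^{\otimes p}.$$
We grade these by the degree in the operad. They are complexes of free abelian groups and do not depend on which odd degree $t$ has. The complex $K$ is the weight $p$ part of the free $\mathcal S_2$-algebra on $t$ over $\mathbb Z$.

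For $A$ and $x$ as in the theorem, substituting $x$ for $t$ is a chain map $K\otimes\mathbb F_p\to A$. When $p=2$ there are no signs, so $x$ may have any degree. In this way a class $c\in H_*(K;\mathbb F_p)$ defines a homology operation $x\mapsto c(x)$. Likewise, classes in $H_*(K_\infty;\mathbb F_p)$ define operations on $\mathcal S$-algebras.

Let $L$ be the sign representation over $\mathbb F_p$. The facts recalled above give
$$H_*(K;\mathbb F_p)=H_*(\mathcal C_2(p)/\Sigma_p;L),\qquad H_*(K_\infty;\mathbb F_p)=H_*(\Sigma_p;L).$$
The map $\iota$ induced by $K\subset K_\infty$ corresponds to the classifying map $\mathcal C_2(p)/\Sigma_p\to B\Sigma_p$. Indeed, an augmentation-preserving equivariant map from a nonnegative complex of free modules to a resolution of $\mathbb Z$ is unique up to homotopy.

### The Steenrod class

The cyclic group $C_p$ is a Sylow subgroup of $\Sigma_p$. Hence $H_{p-1}(\Sigma_p;L)$ is spanned by the image $e_{p-1}$ of the standard generator of $H_{p-1}(C_p;\mathbb F_p)$.

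A fixed nonzero multiple $\kappa$ of $e_{p-1}$ defines the Dyer–Lashof operation $Q^{j+1}$ on classes of degree $2j+1$. For $p=2$ it defines $Q^{q+1}$ on classes of degree $q$. In the conventions of [M, Definition 2.2] the factor is $-\big(\frac{p-1}{2}\big)!$ for odd $p$, but we will not need its value.

On the cochains of a simplicial set $X$ this is the usual construction of the Steenrod operations, with $Q^{-s}=P^s$, or $Sq^s$ if $p=2$ (see [M, §§7–8] and [KM, §5]). These are normalized so that $P^0$ and $Sq^0$ are the identity. Thus
$$\kappa(u)=u\qquad\text{for all }u\in H^1(X;\mathbb F_p).\tag{2}$$

### Cohen's classes

Cohen's operation $\xi_1$ is the lift of this Dyer–Lashof operation to the little squares [C, §5 and Theorem 1.3(1)]. That is, it is the operation of the class
$$\xi_1\in H_{p-1}(K;\mathbb F_p)\quad\text{such that}\quad\iota(\xi_1)=\kappa .$$
We do not assume that such a class exists or is unique. The proof establishes both.

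For odd $p$, the operation $\zeta_1$ is that of the class
$$\zeta_1=\beta\xi_1\in H_{p-2}(K;\mathbb F_p),$$
as in [T, §§3 and 8]. Here $\beta[c]=[\partial c/p]$ is the Bockstein of the universal complex $K$, so no integral lift of $A$ is needed.

## 3. Proof of the theorem

**Step 1: $t^{[p]}$ is a cycle modulo $p$.** In the free $\mathcal S_2$-algebra on $t$ over $\mathbb Z$ we have
$$\partial t^{[n]}=-\sum_{i=1}^{n-1}\binom ni\,t^{[i]}t^{[n-i]}.\tag{3}$$
For $n=1$ this says $\partial t=0$. If it holds for $n$, then (1) with $x=t$ gives
$$-\partial t^{[n+1]}=\sum_{i=1}^{n-1}\binom ni\Big(t^{[i+1]}t^{[n-i]}+t^{[i]}t^{[n+1-i]}\Big)+t^{[n]}t^{[1]}+t^{[1]}t^{[n]}.$$
The coefficient of $t^{[i]}t^{[n+1-i]}$, for $1\le i\le n$, is $\binom n{i-1}+\binom ni=\binom{n+1}i$. This proves (3).

For $0<i<p$ the integer $\binom pi$ is divisible by $p$, and
$$-\frac1p\binom pi=-\frac1i\binom{p-1}{i-1}\equiv\frac{(-1)^i}{i}\pmod p .$$
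So $t^{[p]}$ defines a class $\alpha\in H_{p-1}(K;\mathbb F_p)$, and
$$\beta\alpha=\Big[\sum_{i=1}^{p-1}\frac{(-1)^i}{i}\,t^{[i]}t^{[p-i]}\Big].\tag{4}$$

**Step 2: $\iota(\alpha)=\kappa$.** Since $\kappa$ spans $H_{p-1}(\Sigma_p;L)$, we have $\iota(\alpha)=\lambda\kappa$ for some $\lambda\in\mathbb F_p$.

Consider the normalized mod $p$ cochains of the circle $\Delta^1/\partial\Delta^1$. The differential is zero. The 1-cochains are the multiples of the cochain $u$ that takes the value $1$ on the only nondegenerate edge $e$.

For 1-cochains, the definition of $\smile_1$ reads $(a\smile_1b)(e)=\pm a(e)b(e)$. Hence $u\{u\}=\varepsilon u$ with $\varepsilon=\pm1$, and
$$u^{[p]}=\varepsilon^{p-1}u=u .$$
On the other hand, $u^{[p]}=\alpha(u)=\lambda\kappa(u)=\lambda u$ by (2). Therefore $\lambda=1$.

Thus $\alpha$ has the property that defines $\xi_1$. It remains only to check that the definition is unambiguous.

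**Step 3: $\kappa$ has only one preimage.** By (2), applied to the circle, $\kappa\ne0$. So it suffices to show that $\dim H_{p-1}(K;\mathbb F_p)\le1$.

The space $\mathcal C_2(p)/\Sigma_p$ is homotopy equivalent to the space $B$ of $p$-element subsets of $\mathbb C$, which is an oriented $2p$-manifold. By Poincaré duality,
$$H_{p-1}(K;\mathbb F_p)\cong H^{p+1}_c(B;L).$$

Let $B_\ell\subset B$ be the closed set of configurations contained in at most $\ell$ vertical lines, so that $B_0=\emptyset$ and $B_p=B$. Then $B_\ell\setminus B_{\ell-1}$ is a disjoint union of open cells of dimension $p+\ell$. A cell is specified by the number of points on each line. Its coordinates are the $\ell$ abscissas and the $p$ ordinates, listed in increasing order on each line.

For $\ell\geq2$ these cells have $H^{p+1}_c=0$, so the restriction $H^{p+1}_c(B_\ell;L)\to H^{p+1}_c(B_{\ell-1};L)$ is injective. Since $B_1$ is a single cell of dimension $p+1$, we obtain
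$$H^{p+1}_c(B;L)\hookrightarrow H^{p+1}_c(B_1;L)\cong\mathbb F_p .$$

We conclude that $\xi_1=\alpha$, and that $\zeta_1=\beta\alpha$ is given by (4). Substituting $x$ for $t$ gives both formulas. ∎

## 4. Brace algebras are restricted Lie algebras

Tourtchine deduces the following statement from his theorem and Cohen's relations. He also records a proof, due to Livernet, from a theorem of Fresse. Since we have avoided Cohen's relations, we include a direct proof. It is the standard argument with primitive elements, and no novelty is claimed for it.

In this section the grading is shifted so that braces have degree zero. If $p=2$, every element counts as even.

**Corollary** ([T, Theorem 7.1]). *A brace algebra $V$ in characteristic $p$ is a restricted Lie algebra, with bracket $a\{b\}-(-1)^{|a||b|}b\{a\}$ and restriction $a\mapsto a^{[p]}$ on even elements.*

*Proof.* Let $T=\bigoplus_{n\ge0}V^{\otimes n}$ with the deconcatenation coproduct, and let $\pi\colon T\to V$ be the projection. We use the usual reformulation of the brace relations [GJ, §5.2], [GV, §3.2]. It says that $T$ is an associative unital bialgebra, in which for $m,n\geq1$ the composite
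$$V^{\otimes m}\otimes V^{\otimes n}\xrightarrow{\ \text{product}\ }T\xrightarrow{\ \pi\ }V$$
is the brace if $m=1$ and zero if $m>1$.

In particular, $\pi(w\cdot a)=\pi(w)\{a\}$ for $a\in V$ and $w$ in the augmentation ideal. Hence $\pi(a\cdot b)=a\{b\}$ and $\pi(a^n)=a^{[n]}$ for $a,b\in V$.

The primitive elements of $T$ are exactly the elements of $V$. Graded commutators of primitives are primitive, and by the binomial theorem so are $p$-th powers of even primitives. These elements therefore equal their images under $\pi$:
$$a\cdot b-(-1)^{|a||b|}b\cdot a=a\{b\}-(-1)^{|a||b|}b\{a\},\qquad a^p=a^{[p]}\quad(a\text{ even}).$$
An associative algebra in characteristic $p$ is a restricted Lie algebra under the commutator and the $p$-th power [J, §V.7]. We have shown that $V$ is a restricted Lie subalgebra of $T$. ∎
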